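\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{example}{section}
\numberwithin{definition}{section}

\newcommand{\pa}{{\rm pa}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Nbar}{\overline{\mathbf{N}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PD}{\mathit{PD}}

\title[Nonparametric causal interpretation of mixed graphs]{On the
  nonparametric causal interpretation of Gaussian mixed graph models}
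\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  An acyclic mixed graph defines a multivariate normal model in which
  bidirected edges stand in for hidden common causes.  When the hidden
  variables are required to be normal as well, this model need not be
  the hidden variable model of any acyclic digraph.  Fox, K\"aufl and
  Drton asked whether anything is gained by allowing arbitrary hidden
  variables and nonlinear mechanisms.  We show that nothing is gained
  for chain graphs: a strict causal interpretation exists, exactly or in
  the limit, if and only if the bidirected part is decomposable.  For
  general graphs the situation is different.  We construct mixed graphs
  whose model consists precisely of the normal distributions in the
  total variation closure of the nonparametric model of one acyclic
  digraph, although it is not the closure of any model with Gaussian
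  hidden variables.  The error correlations that nonlinear mechanisms
  attain for these graphs exceed the linear ones by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Mixed graphs are the usual shorthand for causal systems in which some
variables go unobserved \cite{RS02,RERS23}.  For normally distributed
observations the shorthand comes with a model of its own, and one would
like to know whether that model contains distributions that no causal
mechanism could have produced.  Fox, K\"aufl and Drton \cite{FKD15}
settled this for chain graphs under the assumption that the hidden
variables are jointly normal with the observed ones.  They closed by
asking what happens without this assumption, which cannot be checked from
data, and they doubted that anything new would appear.  In this paper we
confirm their expectation for chain graphs, and we show that it fails in
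general once models that no test can tell apart are identified.  We first
define the models and state the two results.

Let $\G=(V,D,B)$ be an acyclic mixed graph with directed edges $D$ and
bidirected edges $B$.  Write $\R^D$ for the $V\times V$ matrices
supported on $D$, and $\PD(B)$ for the positive definite matrices whose
off-diagonal entries are supported on $B$.  Let $\N(V)$ be the set of
nondegenerate normal distributions on $\R^V$.

\begin{definition}
  The \emph{Gaussian mixed graph model} $\N(\G)$ consists of the
  distributions in $\N(V)$ with covariance matrix
  \begin{equation}
    \label{eq:cov}
    \Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},
    \qquad \Lambda\in\R^D,\quad \Omega\in\PD(B).
  \end{equation}
  For an acyclic digraph $\D$ on a set $U\supseteq V$, we write
  $\N_V(\D)$ for the set of $V$-marginals of $\N(\D)$, and $\Nbar_V(\D)$
  for its closure in $\N(V)$.
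\end{definition}

Without normality, $\D$ stands for equations
\begin{equation}
  \label{eq:sem}
  X_w=f_w(X_{\pa(w)},\varepsilon_w),\qquad w\in U,
\end{equation}
with arbitrary measurable functions $f_w$ and independent noise terms
$\varepsilon_w$.  The solutions of such systems have exactly the
distributions that are Markov with respect to $\D$; see \cite{Eva16}.

\begin{definition}
  The \emph{nonparametric hidden variable model} $\PP_V(\D)$ is the set
  of all distributions of $X_V$ that arise from~(\ref{eq:sem}).  We write
  $\Q_V(\D)$ for the set of distributions in $\N(V)$ that are total
  variation limits of distributions in $\PP_V(\D)$.
\end{definition}

We have $\N_V(\D)\subseteq\PP_V(\D)\cap\N(V)\subseteq\Q_V(\D)$ and
$\Nbar_V(\D)\subseteq\Q_V(\D)$.  No data can reveal that a member of
$\Q_V(\D)$ was not generated by $\D$.  Indeed, at every sample size, a
test of level $\alpha$ for the hypothesis $\PP_V(\D)$ rejects with
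probability at most $\alpha$ under each distribution in $\Q_V(\D)$.

\begin{definition}
  \label{def:causal}
  The graph $\G$ is \emph{strictly Gaussian causal}, \emph{strictly
    causal}, or \emph{strictly causal in the limit} if there is an
  acyclic digraph $\D$ on some set $U\supseteq V$ such that $\N(\G)$
  equals $\N_V(\D)$, $\PP_V(\D)\cap\N(V)$, or $\Q_V(\D)$, respectively.
\end{definition}

The first notion is the subject of \cite{FKD15}, and the second is the
one proposed at the end of that paper.  The natural candidate for $\D$ is
the \emph{clique digraph} $\D(\G)$.  It has the directed edges of $\G$
and, for each clique of $(V,B)$ with at least two nodes, one hidden node
whose children are the nodes of the clique.  Recall that $(V,B)$ is
\emph{decomposable} if it has no chordless cycle of length four or more,
and that a \emph{chain graph} is a mixed graph without semi-directed
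cycles.

\begin{theorem}[\cite{DY10,FKD15}]
  \label{thm:fkd}
  If $(V,B)$ is decomposable, then $\N_V(\D(\G))=\N(\G)$.  A chain graph
  whose bidirected part is not decomposable is not strictly Gaussian
  causal.
\end{theorem}

\begin{example}
  \label{ex:cycle}
  Let $\G$ be a bidirected cycle of length $m\ge4$.  In the linear model
  given by $\D(\G)$, each noise term affects at most two nodes, and these
  are adjacent.  Hence
  \begin{equation}
    \label{eq:cycle}
    2\sum_{u\bi v}|\omega_{uv}|\;\le\;\sum_v\omega_{vv},
  \end{equation}
  where each edge is counted once.  Now let $\Omega$ have unit diagonal,
  the entry $\rho$ on one edge, and the entry $-\rho$ on all other edges.
  Its eigenvalues are $1-2\rho\cos((2j+1)\pi/m)$.  It is therefore
  positive definite for some $\rho>1/2$, and then it
  violates~(\ref{eq:cycle}).
\end{example}

Our main result shows that nonlinear mechanisms can remove obstructions
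of this kind entirely, without enlarging the Gaussian model in any other
direction.

\begin{theorem}
  \label{thm:main}
  For every $n\ge2$ there is an acyclic mixed graph $\G_n$ on $6n+1$
  nodes with the following properties.
  \begin{enumerate}
  \item[(i)] The graph is strictly causal in the limit, with
    $\Q_V(\D(\G_n))=\N(\G_n)$.
  \item[(ii)] No acyclic digraph $\D$ satisfies
    $\Nbar_V(\D)=\N(\G_n)$.  In particular, $\G_n$ is not strictly
    Gaussian causal.
  \end{enumerate}
\end{theorem}

The difference between (i) and (ii) is large.  For $n$ a power of two, we
exhibit a family of distributions in $\N(\G_n)$ in which a canonical
correlation between error terms ranges over $[0,1)$.  Every linear
Gaussian hidden variable model contained in $\N(\G_n)$ meets this family
only at correlations of order $n^{-1/2}$ or less
(Example~\ref{ex:hadamard}).  For chain graphs, in contrast, the answer
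to the question from \cite{FKD15} is that nothing changes.

\begin{theorem}
  \label{thm:chain}
  Let $\G=(V,D,B)$ be a chain graph.
  \begin{enumerate}
  \item[(i)] Every acyclic digraph $\D$ with $\N_V(\D)\subseteq\N(\G)$
    satisfies $\Q_V(\D)\subseteq\Nbar_V(\D(\G))$.
  \item[(ii)] Each of the three properties in
    Definition~\ref{def:causal} holds if and only if $(V,B)$ is
    decomposable.
  \end{enumerate}
\end{theorem}

Thus a chain graph model with non-decomposable bidirected part is larger
than any causal explanation of its independences requires, and part~(i)
says by how much.

The closest earlier work is that of Kela et al.~\cite{KPACG20}.  They
showed that if there are no edges among the observed nodes, then
nonparametric hidden variables yield the same covariance matrices as
linear ones.  In this setting even quantum common causes give no more
\cite{ANDC20}.  Our proof of Theorem~\ref{thm:chain} applies the argument
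of \cite{KPACG20} to conditional distributions in an arbitrary digraph.
When edges among observed nodes are present, it is known that observed
variables can carry concealed information.  Gunsilius \cite{Gun21} proved
that instrument validity is untestable for continuous treatments, and
Evans \cite{Eva21} used masked messages to give certain non-adjacent
nodes an arbitrary joint distribution.  The normal distributions obtained
in this way can still be generated linearly, after adding edges that
leave the nonparametric equality constraints intact.
Theorem~\ref{thm:main} shows that in general no change of the digraph
achieves this.

We proceed as follows.  Section~\ref{sec:construction} defines $\G_n$ and
constructs the nonlinear mechanisms.  Section~\ref{sec:constraints}
derives constraints that hold throughout $\Q_V(\D)$.  The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:linear}, and
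Theorem~\ref{thm:chain} is proved in Section~\ref{sec:chain}.
Section~\ref{sec:discussion} discusses what remains open.

\section{Mixed graphs with a hub}
\label{sec:construction}

In this section we define the graphs $\G_n$ and prove that
$\N(\G_n)\subseteq\Q_V(\D(\G_n))$.  Whenever we refer to nodes of $\G_n$,
the index $i$ ranges over $\{1,\dots,n-1\}$, and $j,l$ range over
$\{0,\dots,n-1\}$.

\begin{definition}
  \label{def:Gn}
  The nodes of $\G_n$ are a \emph{hub} $h$, a \emph{left side} with nodes
  $p,q,a_j,s_i,t_i$, and a \emph{right side} with nodes
  $p',q',a'_j,s'_i,t'_i$.  The directed edges are $h\to p'$, the edges
  \[
  p,q\to t_i,\qquad p,q\to a_j,\qquad s_i,t_i\to a_0,\qquad a_0\to a_i,
  \]
  and their primed copies on the right side.  The bidirected edges are
  those of the path $h\bi p\bi q\bi q'\bi p'$ and those of the cliques
  \[
  \{h,a_j,a'_l\},\qquad \{h,a_i,a'_0,s_i\},\qquad \{h,a'_i,a_0,s'_i\},
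  \qquad \{s_i,t_i\},\qquad \{s'_i,t'_i\}.
  \]
\end{definition}

We call $h$ and the nodes $a_j,a'_l$ the \emph{core}.  For $n=2$, the
bidirected part of the core is a wheel, made of $h$ and the chordless
cycle $a_0\bi a'_0\bi a_1\bi a'_1\bi a_0$.  The nodes outside the core
will serve as relays.

The construction passes messages along the directed edges and hides them
in the low-order digits of the observations.  The following definition
makes sense for any acyclic mixed graph.

\begin{definition}
  A \emph{scheme} attaches independent random variables to the cliques of
  $(V,B)$.  Each node $v$ computes a \emph{message} $M_v$, with values in
  a finite set, and a real \emph{output} $\xi_v$.  To do so it may use
  private randomness, the variables attached to the cliques that contain
  $v$, and the messages of its parents.  The scheme is \emph{concealed}
  if the messages are independent, uniformly distributed, and jointly
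  independent of $\xi=(\xi_v)_{v\in V}$.
\end{definition}

\begin{lemma}
  \label{lem:embed}
  Let $\Omega\in\PD(B)$, and suppose that the outputs of a sequence of
  concealed schemes converge in distribution to $\mathcal{N}(0,\Omega)$.
  Then, for every $\Lambda\in\R^D$, all normal distributions with
  covariance matrix~(\ref{eq:cov}) belong to $\Q_V(\D(\G))$.
\end{lemma}

\begin{proof}
  Fix $\lambda_0\in\R^V$ and $\delta>0$, and consider one scheme from the
  sequence.  Let $M_v$ take its values in $\{0,\dots,m_v-1\}$, and let
  $\eta_v$ be a private uniform variable on $[0,1)$.  Define
  \[
  Z_v=\Big\lfloor \frac{\lambda_{0v}+\xi_v}{\delta}
  +\sum_{u\in\pa(v)}\lambda_{uv}Z_u\Big\rfloor,
  \qquad
  X_v=\delta\Big(Z_v+\frac{M_v+\eta_v}{m_v}\Big).
  \]
  Both $Z_u$ and $M_u$ can be read off from $X_u$.  Hence $X$ has a
  distribution in $\PP_V(\D(\G))$.

  The vector $Z$ is a function of $\xi$.  Since the scheme is concealed,
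  the fractional part of $X/\delta$ is uniform on $[0,1)^V$ and
  independent of $Z$.  On the cube $\delta z+[0,\delta)^V$, where
  $z\in\mathbb{Z}^V$, the density of $X$ therefore has the constant value
  \begin{equation}
    \label{eq:cube}
    \delta^{-|V|}\,
    \Pr\big(\xi\in\delta(I-\Lambda)^Tz-\lambda_0+[0,\delta)^V\big).
  \end{equation}
  Along the sequence of schemes, (\ref{eq:cube}) converges to its value
  for $\xi\sim\mathcal{N}(0,\Omega)$.  As $\delta\to0$, the resulting
  density converges at each point $x$ to the
  $\mathcal{N}(0,\Omega)$-density evaluated at
  $(I-\Lambda)^Tx-\lambda_0$.  By Scheff\'e's lemma, both limits hold in
  total variation.  The final limit is normal with covariance
  matrix~(\ref{eq:cov}) and arbitrary mean.
\end{proof}

The outputs on the core will be partial sums of one large matrix of
random signs.  The left side divides this matrix by rows, the right side
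divides it by columns, and the hub coordinates the two divisions.

Let $e_0,\dots,e_{r-1}$ and $e'_0,\dots,e'_{r-1}$ be orthonormal bases of
$\R^r$.  Let $w$ be a unit vector whose coordinates $w_m$ and $w'_m$ in
both bases are nonnegative.  For $k\ge r$, split $\{1,\dots,k\}$ into
intervals $I_0,\dots,I_{r-1}$ of lengths $k_m\ge1$ such that
$k_m/k\to w_m^2$ as $k\to\infty$.  Let $g$ be a $k\times k$ matrix of
independent uniform signs, and let $\A$ be the set of permutations of
$\{1,\dots,k\}$.  Given $\alpha\in\A$, we say that a row has \emph{label}
$m$ if $\alpha$ maps its index into $I_m$.  Put
\[
S=\frac1k\sum(\text{entries of }g),\qquad
Y(\alpha)=\sum_{m=0}^{r-1}\frac{e_m}{\sqrt{kk_m}}
\sum(\text{entries in rows with label }m).
\]
Define $Y'(\alpha')$ for $\alpha'\in\A$ in the same way, using columns,
the basis $e'_m$, and the coordinates $w'_m$.

\begin{lemma}
  \label{lem:match}
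  There is a random bijection $\theta:\A\to\A$, generated from $g$ and
  independent randomness, with the following properties.  If $\alpha$ is
  uniform on $\A$ and independent of $(g,\theta)$, and
  $\alpha'=\theta(\alpha)$, then
  \begin{enumerate}
  \item[(i)] the pair $(\alpha,\alpha')$ is uniform on $\A^2$ and
    independent of $(S,Y(\alpha),Y'(\alpha'))$;
  \item[(ii)] as $k\to\infty$, the triple $(S,Y(\alpha),Y'(\alpha'))$
    converges in distribution to $(\langle w,Y\rangle,Y,Y)$, where $Y$ is
    standard normal in $\R^r$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given $g$, choose $\theta$ uniformly among the bijections that minimize
  \begin{equation}
    \label{eq:cost}
    \frac{1}{k!}\sum_{\beta\in\A}
    \min\big\{1,\|Y(\beta)-Y'(\theta(\beta))\|\big\}.
  \end{equation}

  (i) Fix $\sigma,\sigma'\in\A$.  Replace the entries $g_{uv}$ by
  $g_{\sigma(u)\sigma'(v)}$, and replace $(\alpha,\alpha')$ by
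  $(\alpha\sigma,\alpha'\sigma')$.  This leaves the triple
  $(S,Y(\alpha),Y'(\alpha'))$ unchanged.  It also matches the minimizers
  of~(\ref{eq:cost}) for the old and the new matrix, and so it preserves
  the distribution of $(g,\alpha,\alpha')$.  These transformations act
  transitively on $\A^2$, which proves~(i).

  (ii) We use the two-copy argument of Hoeffding \cite{Hoe52}.  Let
  $\tilde\alpha$ be an independent copy of $\alpha$.  Given
  $(\alpha,\tilde\alpha)$, the coordinates of
  $(S,Y(\alpha),Y(\tilde\alpha))$ are linear in $g$, with coefficients
  bounded by $k^{-1/2}$.  The vector $Y(\alpha)$ has covariance matrix
  $I$, and its covariance with $S$ tends to $w$.  Coordinate $m$ of
  $Y(\alpha)$ and coordinate $\tilde m$ of $Y(\tilde\alpha)$ have
  conditional covariance $H/\sqrt{k_mk_{\tilde m}}$, where $H$ counts the
  rows with these two labels.  The count $H$ is hypergeometric with mean
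  $k_mk_{\tilde m}/k$, and its variance is at most its mean.  So this
  covariance tends to $w_mw_{\tilde m}$ in probability.

  Put $\zeta(\alpha)=Y(\alpha)-Sw$.  By the Lindeberg central limit
  theorem, $(S,Y(\alpha))$ converges to $(\langle w,Y\rangle,Y)$, and
  $(\zeta(\alpha),\zeta(\tilde\alpha))$ converges to two independent
  draws from $\nu=\mathcal{N}(0,I-ww^T)$.  For bounded continuous $f$,
  the first two moments of $\E[f(\zeta(\alpha))\mid g]$ thus tend to
  $\int f\,d\nu$ and its square.  Consequently, the empirical
  distribution of the $k!$ points $Y(\beta)-Sw$ converges weakly to $\nu$
  in probability.  The same holds for the points $Y'(\beta)-Sw$, with the
  same limit $\nu$.

  By the Birkhoff--von Neumann theorem, the minimum of~(\ref{eq:cost}) is
  the transport distance between these two empirical distributions for
  the cost $\min\{1,\|\cdot\|\}$.  This distance metrizes weak
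  convergence, so the minimum tends to zero in probability.  Hence
  $Y(\alpha)-Y'(\alpha')\to0$ in probability.
\end{proof}

The hub has to tell the two sides how to divide $g$, although neither
side alone may learn anything from it.  For this we adapt two devices
from cryptography, the private simultaneous messages of \cite{FKN94} and
the conditional disclosure of secrets of \cite{GIKM00}.

\begin{proposition}
  \label{prop:realize}
  It holds that $\N(\G_n)\subseteq\Q_V(\D(\G_n))$.
\end{proposition}

\begin{proof}
  Let $\Omega\in\PD(B)$.  We construct the schemes required by
  Lemma~\ref{lem:embed}.

  \emph{Step 1: Reduction to the core.}  Perform Cholesky elimination on
  $\Omega$, removing the nodes in the order $p',q',q,p$, then all
  $t_i,t'_i$, then all $s_i,s'_i$.  When a node is removed, its remaining
  bidirected neighbors form a clique, so all zeros are preserved.  Thus
  $\Omega$ is a sum of positive semidefinite matrices supported on
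  cliques, plus a positive definite matrix $\Psi$ on the core that has
  the same zeros as $\Omega$.  The summands on cliques can be generated
  by independent normal variables, which are added to the outputs and
  play no role in the messages.

  The matrix $\Psi$ is the Gram matrix of vectors in $\R^r$ for $r=2n+1$.
  The vectors of the nodes $a_j$ are mutually orthogonal, and so are
  those of the nodes $a'_l$.  We may therefore write the vectors of
  $h,a_j,a'_l$ as real multiples of $w,e_j,e'_l$, for a unit vector and
  two bases as in Lemma~\ref{lem:match}.  Each node can rescale its own
  output.  It thus suffices to give, for each $k$, a concealed scheme
  with
  \begin{equation}
    \label{eq:outputs}
    \xi_h=S,\qquad \xi_{a_j}=\langle Y(\alpha),e_j\rangle,\qquad
    \xi_{a'_l}=\langle Y'(\alpha'),e'_l\rangle,
  \end{equation}
  and with all other outputs zero.

  \emph{Step 2: The matrix.}  For each of the $k^2$ cells, attach
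  independent uniform signs to cliques as follows:
  \[
  \begin{array}{c|c|c|c|c}
    d & c_i & c'_i & \kappa_i & \kappa'_i\\ \hline
    \{h,a_0,a'_0\} & \{h,a_i,a'_0,s_i\} & \{h,a'_i,a_0,s'_i\}
    & \{s_i,t_i\} & \{s'_i,t'_i\}.
  \end{array}
  \]
  The entry of $g$ in this cell is $d\prod_i c_ic'_i$.  Because of the
  factor $d$, the matrix $g$ is independent of all the signs
  $c_i,c'_i,\kappa_i,\kappa'_i$.  The hub knows $g$.  It outputs $S$ and
  draws $\theta$ as in Lemma~\ref{lem:match}.

  \emph{Step 3: The labels.}  Attach uniform random bijections
  $\pi_0,\pi_1,\pi_2$ of $\A$ to the edges $h\bi p$, $p\bi q$, $q'\bi p'$,
  respectively.  Attach a uniform element $\gamma\in\A$ to $q\bi q'$.
  The messages are
  \[
  M_h=\theta\pi_0,\quad M_p=\pi_0\pi_1^{-1},\quad M_q=\pi_1(\gamma),\quad
  M_{q'}=\pi_2(\gamma),\quad M_{p'}=M_h\pi_2^{-1}.
  \]
  The nodes $t_i$ and $a_j$ can compute $\alpha:=M_p(M_q)=\pi_0(\gamma)$.
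  The nodes $t'_i$ and $a'_l$ can compute
  $\alpha':=M_{p'}(M_{q'})=\theta(\alpha)$.

  Given $(g,\theta)$, the map from $(\pi_0,\pi_1,\pi_2,\gamma)$ to
  $(M_h,M_p,M_{p'},\alpha)$ is a bijection.  The latter four variables
  are therefore independent, uniform, and independent of $(g,\theta)$.
  By Lemma~\ref{lem:match}(i), the vector
  $(M_h,M_p,M_{p'},\alpha,\alpha')$ is uniform and independent of the
  quantities in~(\ref{eq:outputs}).  Since $M_q=M_p^{-1}(\alpha)$ and
  $M_{q'}=M_{p'}^{-1}(\alpha')$, the same is true of the five messages.

  \emph{Step 4: Delivery of the entries.}  The remaining messages have
  one sign for each cell.  Fix a cell, write $g$ for its entry, and let
  $\ell$ be the label of its row.  If this label is $n$ or more, put
  $\ell=0$ instead.  The entry is delivered to $a_\ell$ as follows.
  \begin{itemize}
  \item Node $s_i$ sends $c_i\kappa_i$.
  \item Node $t_i$ sends $\kappa_i$ if $i\ne\ell$, and a private random
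    sign if $i=\ell$.
  \item Node $a_0$ knows $d$ and all $c'_i$, and it has now learned $c_i$
    for all $i\ne\ell$.  If $\ell=0$, it knows $g$ and sends a private
    random sign.  If $\ell\ne0$, it sends
    $gc_\ell=d\prod_ic'_i\prod_{i\ne\ell}c_i$.
  \item If $\ell\ne0$, node $a_\ell$ knows $c_\ell$ and recovers $g$.
  \end{itemize}
  The right side does the same with the primed variables and the column
  labels.  The nodes $a_i,a'_i$ send constant messages from a one-element
  set.  Every core node can now compute its output
  in~(\ref{eq:outputs}).

  Condition on the matrix $g$, on $\theta$, and on the variables of
  Step~3.  The $2n-1$ signs sent on the left for a given cell are then a
  bijective function of that cell's signs $c_i,\kappa_i$ and one private
  sign.  The signs sent on the right depend in the same way on
  $c'_i,\kappa'_i$ and another private sign.  So the messages of this
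  step are uniform and independent of the conditioning variables, which
  determine the outputs and the messages of Step~3.  The scheme is
  concealed.
\end{proof}

\section{Conditional covariances, cliques and fixing}
\label{sec:constraints}

The reverse inclusion in Theorem~\ref{thm:main}(i), and also
Theorem~\ref{thm:chain}, rest on constraints that survive total variation
limits.  We collect them in this section.

\begin{lemma}
  \label{lem:cond}
  Let $\varepsilon^1,\dots,\varepsilon^m$ be independent random vectors.
  Suppose that each of the variables $X_1,\dots,X_r$ is a function of the
  preceding ones and of a single $\varepsilon^j$.  Then
  $\varepsilon^1,\dots,\varepsilon^m$ are conditionally independent given
  $X_1,\dots,X_r$.
\end{lemma}

\begin{proof}
  Use induction on $r$.  Given $X_1,\dots,X_{r-1}$, we condition a
  product measure on a function of one of its factors.  The result is
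  again a product measure.
\end{proof}

For an undirected graph $H$, let $\K(H)$ be the cone of sums of positive
semidefinite matrices that are each supported on a clique of $H$.  It is
closed, because the trace of a sum bounds its summands.  We write
$\Sigma_{C.A}$ for the conditional covariance matrix of $X_C$ given
$X_A$.  Two nodes outside $A$ are \emph{d-connected} given $A$ if they
are joined by a walk whose colliders are in $A$ and whose other nodes are
not.  The martingale decomposition in the next proof is that of
\cite{KPACG20}.

\begin{lemma}
  \label{lem:clique}
  Let $\D$ be an acyclic digraph on $U\supseteq V$, and let
  $A,C\subseteq V$ be disjoint.  Let $H$ be the graph on $C$ that joins
  the pairs that are d-connected given $A$ in $\D$.  If
  $\mathcal{N}(\mu,\Sigma)\in\Q_V(\D)$, then $\Sigma_{C.A}\in\K(H)$.  In
  particular, the distributions in $\Q_V(\D)$ obey all d-separations of
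  $\D$ among nodes in $V$.
\end{lemma}

\begin{proof}
  First let $X$ solve~(\ref{eq:sem}).  For $w\in U$, let $L(w)$ be the
  set of nodes with a directed path to $w$, possibly trivial, on which no
  node other than $w$ is in $A$.  Then $X_w$ is a function of
  $\varepsilon_{L(w)}$ and of the variables $X_a$ for the proper
  ancestors $a\in A$ of $w$.  Take the finest partition of $U$ in which
  every set $L(a)$, $a\in A$, lies within a single block.  Let
  $\varepsilon^1,\dots,\varepsilon^m$ be the noise vectors of the blocks.
  By Lemma~\ref{lem:cond}, they are conditionally independent given
  $X_A$.

  Suppose that $u,v\in C$ are distinct and that $L(u)$ and $L(v)$ meet
  the same block.  Then there is a chain
  $L(u),L(a_1),\dots,L(a_r),L(v)$, with $r\ge0$ and distinct $a_i\in A$,
  in which consecutive sets intersect.  These intersections lie outside
  $A$.  Joining the directed paths that start in them gives a walk from
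  $u$ to $v$ with colliders $a_1,\dots,a_r$ and no other node in $A$.
  Hence the nodes $v\in C$ for which $L(v)$ meets a given block form a
  clique of $H$.

  Let $Y$ be obtained from $X_C$ by truncating each coordinate at
  $\pm\tau$, and put
  \[
  \Delta_j=\E[Y\mid X_A,\varepsilon^1,\dots,\varepsilon^j]
  -\E[Y\mid X_A,\varepsilon^1,\dots,\varepsilon^{j-1}].
  \]
  By conditional independence, coordinate $v$ of $\Delta_j$ vanishes
  unless $L(v)$ meets block~$j$.  Orthogonality of martingale differences
  gives
  \begin{equation}
    \label{eq:martingale}
    \E\,\mathrm{Cov}(Y\mid X_A)=\sum_j\E\,\Delta_j\Delta_j^T\in\K(H).
  \end{equation}

  For $b\in\R^C$, the quadratic form of the left-hand side at $b$ is the
  infimum of $\E(b^TY-f(X_A))^2$ over the functions $f$ bounded by
  $\tau\|b\|_1$.  It is therefore continuous in total variation.  Since
  $\K(H)$ is closed, the left-hand side of~(\ref{eq:martingale}) lies in
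  $\K(H)$ for every distribution in $\Q_V(\D)$.  Now let $\tau\to\infty$.
\end{proof}

We next recall the nested Markov property \cite{RERS23}.  For
$R\subseteq V$, let $\G^R$ be obtained from $\G$ by deleting every edge
with an arrowhead at a node outside $R$.  The \emph{districts} of a mixed
graph are the connected components of its bidirected part.  A node
$v\in R$ is \emph{fixable} in $\G^R$ if none of its proper descendants is
in its district.  Let $N$ be the set of non-descendants of $v$ in $\G^R$,
and let $\varphi$ be the standard normal density.  \emph{Fixing} $v$
replaces $\G^R$ by $\G^{R\setminus\{v\}}$, and it replaces a positive
density $f$ by
\begin{equation}
  \label{eq:fix}
  f(x)\,\varphi(x_v)/f(x_v\mid x_N).
\end{equation}
A density is \emph{nested Markov} for $\G$ if, after every sequence of
fixings, the resulting density obeys the m-separations of the resulting
graph.  These are the d-separations among observed nodes in its clique
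digraph.  This definition is the global property of \cite{RERS23}, with
the fixed nodes given independent standard normal distributions.  The
m-separations at each stage allow one to replace $N$ in~(\ref{eq:fix}) by
the Markov blanket of $v$, as is done there.

\begin{lemma}
  \label{lem:nested}
  For any acyclic mixed graph $\G$, every distribution in $\Q_V(\D(\G))$
  is nested Markov for $\G$.
\end{lemma}

\begin{proof}
  Take a sequence of systems~(\ref{eq:sem}) for $\D(\G)$ whose
  distributions $P_k$ converge to $Q\in\N(V)$.  Let $P_k^R$ be the
  distribution of $X_V$ when the variables $X_v$, $v\in V\setminus R$,
  are instead drawn as independent standard normals.  Then
  $P_k^R\in\PP_V(\D(\G^R))$.  Fixing preserves nondegenerate normality.
  By Lemma~\ref{lem:clique}, it thus suffices to show that along any
  sequence of fixings, $P_k^R$ converges in total variation to the
  distribution $Q^R$ obtained from $Q$.

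  Assume this for $R$, and let $v$ be fixable in $\G^R$, with
  non-descendants $N$ and proper descendants $F$.  Let $\varepsilon^1$
  collect the hidden variables and noise terms that enter the equations
  of the district of $v$, and let $\varepsilon^2$ collect all others.
  The equation of each observed node involves only one of the two.  By
  Lemma~\ref{lem:cond}, they are conditionally independent given $X_N$.
  Hence $X_v$ is conditionally independent of $\varepsilon^2$ given
  $X_N$.  This remains true when $X_v$ is drawn as an independent
  standard normal, and that change does not affect
  $(X_N,\varepsilon^2)$.  Since $v$ is fixable, $X_F$ is the same
  function of $(X_N,X_v,\varepsilon^2)$ before and after the change.  So
  a single Markov kernel $K_k$ gives the conditional distribution of
  $X_F$ given $(X_N,X_v)$ under both $P_k^R$ and
  $P_k^{R\setminus\{v\}}$.

  Let $K$ be the corresponding kernel of $Q^R$.  The convergence
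  $P_k^R\to Q^R$ implies that $\|K_k-K\|_{TV}\to0$ in measure with
  respect to the marginal of $Q^R$ on $N\cup\{v\}$.  This marginal has a
  positive density.  The convergence therefore also holds in measure with
  respect to $Q^R_N\otimes\varphi$, where $Q^R_N$ is the marginal on $N$.
  It follows that $P_k^{R\setminus\{v\}}$ converges to
  $(Q^R_N\otimes\varphi)K$, which is the distribution defined
  by~(\ref{eq:fix}).
\end{proof}

Call a set $T\subseteq V$ \emph{rooted} at $T_0\subseteq T$ if $T$ is
connected by bidirected edges within $T$, and every node of $T$ has a
directed path within $T$ to a node of $T_0$.  A graph is \emph{arid} if
no set with more than one element is rooted at a single node.  An arid
graph is \emph{maximal} if $u$ and $v$ are adjacent whenever some set is
rooted at $\{u,v\}$.

\begin{theorem}[\cite{SER18}]
  \label{thm:ser}
  If $\G$ is a maximal arid graph, then a distribution in $\N(V)$ is
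  nested Markov for $\G$ if and only if it belongs to $\N(\G)$.
\end{theorem}

\begin{lemma}
  \label{lem:arid}
  The graph $\G_n$ is maximal arid.
\end{lemma}

\begin{proof}
  We show that if $T$ is rooted at $\{u,v\}$ with $u\ne v$, then
  $u\bi v$.  This gives maximality.  It also gives aridity, because a
  larger set rooted at $v$ contains a parent $u$ of $v$, and no two nodes
  of $\G_n$ are joined by edges of both kinds.  Recall that all directed
  edges other than $h\to p'$ stay within one side.

  First suppose that $h\in T\setminus\{u,v\}$.  Then $T$ contains the
  only child $p'$ of $h$, and by connectedness it contains $p,q,q'$.  So
  one root, say $u$, is a common descendant of $p$ and $q$, and the other
  is a common descendant of $p'$ and $q'$.  If $u=t_i$, then $T$ contains
  its only bidirected neighbor $s_i$, which is an ancestor of neither
  root.  Hence $u=a_j$.  Likewise $v=a'_l$, and so $u\bi v$.

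  Next suppose that $u=h$ and that $v$ is not a bidirected neighbor of
  $h$.  Then $v$ is $t_i$, or $t'_i$, or one of $q,q',p'$.  Connectedness
  puts $s_i$, or $s'_i$, or $p$ into $T$, respectively.  This node is an
  ancestor of neither root, which is a contradiction.

  Finally, suppose that $h\notin T$.  If $T$ meets $\{p,q,q',p'\}$, then
  it is contained in this set.  If it does not, and both roots are on the
  same side, then $T$ is contained in some $\{a_i,s_i,t_i\}$ or
  $\{a'_i,s'_i,t'_i\}$.  None of these sets contains a directed edge, so
  $T=\{u,v\}$ and $u\bi v$.  In the remaining case $u$ is on the left and
  $v$ on the right.  We are done if both are in the core, so by symmetry
  let $u\in\{s_i,t_i\}$.  Then $u$ is the only left node in $T$.
  Connectedness forces $u=s_i$ and $a'_0\in T$.  These two nodes have no
  further bidirected neighbors in $T$, so $v=a'_0$ and $u\bi v$.
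\end{proof}

\section{Gaussian hidden variables}
\label{sec:linear}

In this section we show that linear Gaussian mechanisms cannot fill out
$\N(\G_n)$, whichever digraph is used.  Let $W=(w_{jl})$ be an
$n\times n$ matrix of spectral norm less than one.  Let $\Omega^*$ be the
identity matrix, except for the entries
$\omega^*_{a_ja'_l}=\omega^*_{a'_la_j}=w_{jl}$.  Let $\Lambda^*$ be zero,
except for $\lambda^*_{t_1a_0}=\lambda^*_{t'_1a'_0}=2$.  These parameters
define a centered distribution $P_W\in\N(\G_n)$, whose covariance matrix
we denote by $\Sigma^*$.

\begin{proposition}
  \label{prop:linear}
  Let $\D$ be an acyclic digraph on $U\supseteq V$ with
  $\N_V(\D)\subseteq\N(\G_n)$.  If $P_W\in\Nbar_V(\D)$, then
  $\sum_{j,l}|w_{jl}|\le n+\frac14$.
\end{proposition}

\begin{proof}
  We first recover the parameters from $\Sigma$ near $\Sigma^*$.  The
  matrix
  \[
  \Gamma=(I-\Lambda^*)^T\Sigma^*=\Omega^*(I-\Lambda^*)^{-1}
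  \]
  has $\Gamma_{hh}=1$.  Its block on the left side is the identity,
  except for the entry $\Gamma_{t_1a_0}=2$, and the same holds on the
  right side.  In particular, $\Gamma_{\pa(v),\pa(v)}=I$ for every node
  $v$.  Going through the nodes in topological order, define column $v$
  of $\Lambda(\Sigma)\in\R^D$ by requiring that
  \[
  \Omega(\Sigma):=(I-\Lambda(\Sigma))^T\,\Sigma\,(I-\Lambda(\Sigma))
  \]
  vanish at $(u,v)$ for all $u\in\pa(v)$.  This is a linear system whose
  matrix at $\Sigma^*$ is $\Gamma_{\pa(v),\pa(v)}$.  So $\Lambda(\Sigma)$
  and $\Omega(\Sigma)$ are well defined and smooth near $\Sigma^*$.  If
  $\Sigma$ belongs to the model, then its parameters solve the same
  systems, because no directed edge is accompanied by a bidirected one.
  Hence $\Omega(\Sigma)\in\PD(B)$ for all model points near $\Sigma^*$.

  A covariance matrix from $\N_V(\D)$ has the form
  $\Sigma=\sum_{z\in U}b_zb_z^T$, with one term for each noise variable.
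  Increasing one noise variance shows that $\Sigma+\tau b_zb_z^T$ is in
  the model for all $\tau\ge0$.  For $\Sigma$ near $\Sigma^*$, the
  derivative of $\Omega(\cdot)$ at $\Sigma$ in direction $b_zb_z^T$ thus
  vanishes at all off-diagonal positions outside $B$.  Let
  $\Sigma\to\Sigma^*$ within $\N_V(\D)$.  The vectors $b_z$ stay bounded,
  so along a subsequence we obtain a decomposition
  $\Sigma^*=\sum_zb_zb_z^T$ with the same property at $\Sigma^*$.

  Fix $z$ and put $\beta=(I-\Lambda^*)^Tb_z$.  With dots denoting
  derivatives in direction $b_zb_z^T$, we have
  \[
  \dot\Omega=\beta\beta^T-\Gamma\dot\Lambda-(\Gamma\dot\Lambda)^T.
  \]
  For $u,v$ on the left side, $(\Gamma\dot\Lambda)_{uv}$ equals
  $\dot\lambda_{uv}$ if $u\ne t_1$, and it equals
  $\dot\lambda_{uv}+2\dot\lambda_{a_0v}$ if $u=t_1$.  Let $i,m\ge1$ be
  distinct.  The vanishing of $\dot\Omega$ at $(a_i,a_m)$, $(a_0,a_i)$
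  and $(t_1,a_i)$ gives
  \[
  \beta_{a_i}\beta_{a_m}=0,\qquad
  \beta_{a_0}\beta_{a_i}=\dot\lambda_{a_0a_i},\qquad
  \beta_{t_1}\beta_{a_i}=2\dot\lambda_{a_0a_i},
  \]
  where the first equation is absent for $n=2$.  Therefore the vector
  \[
  y_z=\big(\beta_{a_0}-\tfrac12\beta_{t_1},\,
  \beta_{a_1},\dots,\beta_{a_{n-1}}\big)
  \]
  has at most one nonzero entry.  So does the vector $y'_z$ defined in
  the same way on the right side.

  The matrices $\beta\beta^T$ sum over $z$ to $\Omega^*$.  Hence
  $\sum_zy_z(y'_z)^T=W$ and
  $\sum_z\|y_z\|^2=\sum_z\|y'_z\|^2=n+\frac14$.  We conclude that
  \[
  \sum_{j,l}|w_{jl}|\le\sum_z\|y_z\|\,\|y'_z\|\le n+\tfrac14.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  One inclusion in (i) is Proposition~\ref{prop:realize}.  The other
  follows from Lemma~\ref{lem:nested}, Theorem~\ref{thm:ser} and
  Lemma~\ref{lem:arid}.

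  For (ii), let $O$ be the direct sum of a plane rotation by $\pi/4$ and
  an identity matrix of size $n-2$.  The absolute values of its entries
  sum to $n-2+2\sqrt2>n+\frac14$.  For $\rho<1$ close to one, the
  distribution $P_{\rho O}$ is thus in $\N(\G_n)$ and violates the bound
  in Proposition~\ref{prop:linear}.
\end{proof}

\begin{example}
  \label{ex:hadamard}
  Let $n$ be a power of two, and let $O$ be an orthogonal matrix with
  entries $\pm n^{-1/2}$.  Under $P_{\rho O}$, all canonical correlations
  between the errors at the nodes $a_j$ and those at the nodes $a'_l$
  equal $\rho$.  This distribution is in $\Q_V(\D(\G_n))$ for every
  $\rho\in[0,1)$.  By Proposition~\ref{prop:linear}, a linear Gaussian
  hidden variable model inside $\N(\G_n)$ can approximate it only if
  $\rho\le n^{-1/2}+\frac14n^{-3/2}$.
\end{example}

\section{Chain graphs}
\label{sec:chain}

We now prove Theorem~\ref{thm:chain}.  We use two standard facts, for
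which see \cite{RS02} and \cite[Section~3]{FKD15}.  First, a conditional
independence that holds throughout $\N_V(\D)$ is a d-separation in $\D$.
Second, for a chain graph $\G$, the model $\N(\G)$ is the subset of
$\N(V)$ defined by the m-separations of $\G$.  In particular, it is
closed in $\N(V)$.

\begin{proposition}
  \label{prop:chain}
  Let $\G=(V,D,B)$ be a chain graph, and let $\D$ be an acyclic digraph
  with $\N_V(\D)\subseteq\N(\G)$.  Then $\Q_V(\D)\subseteq\N(\G)$.
  Moreover, any parameters $(\Lambda,\Omega)$ of a distribution in
  $\Q_V(\D)$ satisfy $\Omega\in\K(V,B)$.
\end{proposition}

\begin{proof}
  By the first fact, each m-separation of $\G$ is a d-separation of $\D$.
  By Lemma~\ref{lem:clique}, it holds throughout $\Q_V(\D)$.  The second
  fact gives $\Q_V(\D)\subseteq\N(\G)$.

  Let $C$ be a district of $\G$, and let $A$ be the set of its ancestors
  outside $C$.  In a chain graph there are no directed edges within $C$
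  and no directed paths from $C$ to $A$.  So $X_A$ is independent of the
  error terms of $C$, and $\Sigma_{C.A}=\Omega_{C,C}$ for all
  distributions in $\N(\G)$.  Non-adjacent nodes of $C$ are thus
  conditionally independent given $A$ throughout $\N_V(\D)$.  Hence they
  are d-separated given $A$ in $\D$.  For a distribution in $\Q_V(\D)$,
  Lemma~\ref{lem:clique} now shows that $\Omega_{C,C}$ is a sum of
  positive semidefinite matrices supported on cliques of $(V,B)$.  The
  claim follows because $\Omega$ is block diagonal over the districts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
  (i) Let $(\Lambda,\Omega)$ be the parameters of a distribution in
  $\Q_V(\D)$, so that $\Omega\in\K(V,B)$.  A Cholesky step writes a
  positive semidefinite matrix on a clique as a matrix of rank at most
  one plus a positive semidefinite matrix on a smaller clique.  Treating
  the cliques in order of decreasing size, we obtain a decomposition of
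  $\Omega$ with one summand of rank at most one for each clique; compare
  \cite{DY10}.  For every $\delta>0$, the parameters
  $(\Lambda,\Omega+\delta I)$ thus define a distribution in
  $\N_V(\D(\G))$.  Let $\delta\to0$.

  (ii) If $(V,B)$ is decomposable, then Theorem~\ref{thm:fkd} and
  Proposition~\ref{prop:chain} give
  \[
  \N(\G)=\N_V(\D(\G))\subseteq\PP_V(\D(\G))\cap\N(V)
  \subseteq\Q_V(\D(\G))\subseteq\N(\G).
  \]
  So all three properties hold.  Conversely, each of them provides a
  digraph $\D$ with $\N_V(\D)\subseteq\N(\G)\subseteq\Q_V(\D)$.  Then
  $\PD(B)\subseteq\K(V,B)$ by Proposition~\ref{prop:chain}.  Suppose that
  $(V,B)$ has a chordless cycle of length at least four.  A clique meets
  this cycle in at most one edge, so every matrix in $\K(V,B)$
  satisfies~(\ref{eq:cycle}) on the cycle.  The matrix from
  Example~\ref{ex:cycle}, extended by an identity block, lies in $\PD(B)$
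  and does not satisfy it.  This is a contradiction.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The two theorems bear on the use of inequality constraints for testing
causal structure.  The inequalities of Lemma~\ref{lem:clique} hold for
every digraph and need no assumption on the hidden variables.  For chain
graphs they account for all the inequalities of the clique digraph.  In
general, however, an inequality may hold in every linear Gaussian hidden
variable model with given equality constraints, and still say nothing
about causal structure.  A violation of the bound in
Proposition~\ref{prop:linear} is evidence against linearity and hidden
normality, but not against the digraph $\D(\G_n)$.

Theorem~\ref{thm:main} concerns limits in total variation.  We have not
shown that $\G_n$ is strictly causal in the exact sense of
Definition~\ref{def:causal}, and our mechanisms, which use sums of
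finitely many signs, do not produce exactly normal observations.  Whether
exact strict causality can hold without strict Gaussian causality remains
open.  By Theorem~\ref{thm:chain} it cannot for chain graphs.  For the
graphs $\G_n$, no statistical test can detect the difference.

The graphs $\G_n$ are arid but not ancestral, because the hub is both an
ancestor and a bidirected neighbor of the nodes $a'_l$.  Our construction
depends on this feature.  It would be interesting to know whether the
three notions in Definition~\ref{def:causal} agree for all ancestral
graphs.

\end{document}
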